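\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title[SUPER $p$-BRANES FOR ALL $d$ AND $N$]{SUPER LIE $n$-ALGEBRA EXTENSIONS AND SUPER $p$-BRANES IN ALL DIMENSIONS AND FOR ANY NUMBER OF SUPERSYMMETRIES}
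\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Green--Schwarz type branes in the Lorentz-invariant brane bouquet of every super-Minkowski spacetime of dimension $d\geq 3$, with no bound on $d$ or on the number of supercharges. They form a quadratic graded Lie algebra, which we present explicitly. A complete answer was known for type IIB and for the reductions of 11-dimensional superspace, all of which have 32 supercharges. We prove that the invariant Chevalley--Eilenberg algebra is always formal. Below 32 supercharges, and for any number of them when $d=3,4$, we obtain its entire minimal model. As an application we show that 11-dimensional spacetime with 32 supercharges is the only one that has finitely many Green--Schwarz branes, one of which has $p\geq 2$. We also show that for $d\geq 7$ such branes with $p\geq 1$ exist if and only if there are at most 32 supercharges. Finally we recover the non-compact duality algebras of four non-maximal supergravities as symmetries of their bouquets.
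\end{abstract}

\maketitle

\section{Introduction: The maximal brane bouquet and the need for all supersymmetries}

Let $\R^{d;N}$ be the super-translation Lie algebra of $d$-dimensional Minkowski spacetime with $N$ supersymmetries. Its Chevalley--Eilenberg algebra is generated by a vielbein $e^a$ and a gravitino $\psi^\alpha$, with
$$
 \dd e^a=\overline{\psi}\,\Gamma^a\psi\,,\qquad \dd\psi^\alpha=0\,.
$$
The Wess--Zumino term of a Green--Schwarz $p$-brane comes from a Lorentz-invariant $(p+2)$-cocycle that is quadratic in $\psi$. For minimal supersymmetry these cocycles make up the old brane scan \cite{AETW}. Each of them classifies a super Lie $(p+1)$-algebra extension, and the extension may carry new cocycles. Building on \cite{DF}, Fiorenza, Sati and Schreiber \cite{FSS} arranged these iterated extensions into the \emph{brane bouquet} and showed that it contains the D-branes and the M5-brane.

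\smallskip
Theirs is an existence theorem. The corresponding classification for maximal supersymmetry is due to Giotopoulos, Sati and Schreiber \cite{GSS}, and this is the work closest to ours. For type IIB and for all reductions of $\R^{11;1}$ they identify the minimal model of the invariant forms with the Chevalley--Eilenberg algebra of a quadratic Lie algebra, and they find U-duality among its symmetries. Two directions remain:
\begin{enumerate}
\item fewer than 32 supercharges, which includes every entry of the old brane scan other than the M2-brane, and the heterotic and six-dimensional branches in \cite{FSS};
\item more than 32 supercharges, which includes all $d>11$.
\end{enumerate}
The second matters if the bouquet is to explain why M-theory is special. The usual bound of 32 supercharges comes from a restriction on the spins of massless particles \cite{Nahm}, and the bouquet makes no reference to these.

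\smallskip
Here we treat all $d\geq 3$ and all $N$. The result is Theorem \ref{Main}. It gives the Lie algebra of Green--Schwarz branes in every case. It gives the whole minimal model whenever there are fewer than 32 supercharges or $d\leq 4$. It implies that $\R^{11;1}$ is singled out among all super-Minkowski spacetimes by having a finite brane spectrum that goes beyond strings. The number 32 comes out of the computation: it appears because wedging with a symplectic form is injective on 2-forms as soon as the dimension exceeds four.

\smallskip
We quote the maximal cases from \cite{GSS}. The tower of extensions and the use of Koszul duality in section \ref{Formulation} also follow that article. Much is known about the first level of the bouquet, the cohomology of $\R^{d;N}$ itself. Brandt \cite{Brandt} found generators for it over the spinor polynomials for $4\leq d\leq 11$ and all $N$. Movshev, Schwarz and Xu \cite{MSX} decomposed it into representations for the minimal algebras and for reductions from ten and eleven dimensions. Cremonini, Grassi, Noris and Ravera \cite{CGNR} computed Euler characteristics of the invariant forms in a number of cases, and saw in examples that infinitely many extensions are needed. Starting instead from the fields of non-maximal supergravity, Borcherds algebras of forms were constructed in \cite{HJP,HP}. Their Koszul duality with highest weight orbits is described in \cite{CP}.

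\smallskip
One thing is not determined here. For $d\geq 5$ with more than 32 supercharges, and for $d=6$ with $N=(4,0)$, the bouquet may also contain cocycles whose scaling dimension is not that of a Wess--Zumino term. We reduce these to the syzygies of an ordinary commutative ring, but we do not enumerate them.

\section{Lie $n$-algebraic formulation of the brane spectrum}
\label{Formulation}

We first fix notation and say what it means to list all branes.

\smallskip
Throughout, $d\geq 3$, $V=\R^{d-1,1}$, and $G=\Spin(d-1,1)$ is connected. Let $S\neq 0$ be a real spinor representation with its standard pairing, so that
$$
 v^a(\psi):=\overline{\psi}\,\Gamma^a\psi
$$
has positive definite time component \cite{Deligne}. We write $N$ for the number of irreducible real summands of $S$, or $N=(N_+,N_-)$ with $N_+\geq N_-$ when there are two chiralities. The number of supercharges is $s:=\dim S$. The irreducible summands have dimension $2,4,8,8,16,16,16,16,32$ for $d=3,\dots,11$. For $d\geq 12$ their dimension is at least $\max(64,2^{\lfloor (d-1)/2\rfloor})$.

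\begin{definition}
The \emph{algebra of invariant forms} is
$$
 A:=\CE(\R^{d;N})^G=(\Sym\, S^\ast\otimes\Lambda V^\ast)^G\,,
$$
and $H$ denotes its cohomology. We write $A_{j,\ell}$ for the span of the elements with $j$ factors $e$ and $2\ell$ factors $\psi$, and put $A_j:=\bigoplus_\ell A_{j,\ell}$ and $P:=A_0$. An element of $A_{j,\ell}$ has \emph{degree} $n=j+2\ell$, \emph{level} $\ell$ and \emph{weight} $n-\ell$.
\end{definition}

Odd powers of $\psi$ do not occur, since $-1\in G$. So $A$ is an ordinary graded-commutative dg-algebra of finite type, which is $\R$ in degree 0 and vanishes in degree 1. Its elements are the equivariant polynomial maps $S\to\Lambda V^\ast$, and $\dd$ is contraction with $v$. The differential raises the level by one and preserves the weight. The only elements of level 0 are combinations of $1$ and the volume form $\vol$, and $\dd\,\vol\neq 0$. Hence all cohomology of positive degree has positive level.

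Let $(\Lambda W,\dd)\to A$ be a minimal Sullivan model \cite{FHT}, chosen compatibly with the weights. The level of a generator is again its degree minus its weight.

\begin{definition}
Put $\mathfrak{g}_0:=\R^{d;N}$. Let $\mathfrak{g}_{p+1}$ be the extension of $\mathfrak{g}_p$ classified by a weight-homogeneous basis of $H^{p+2}(\CE(\mathfrak{g}_p)^G)$. The classes of weight $p+1$ in this cohomology group are the \emph{Green--Schwarz $p$-branes}, or just \emph{$p$-branes}, of $\R^{d;N}$. We count them by the dimension of the space which they form.
\end{definition}

\begin{remark}
The weight is the length dimension. So the condition says that the Wess--Zumino term scales like the volume of the brane. All cocycles in the bouquet diagram of \cite{FSS} satisfy it. We keep the word ``brane'' also for $p\geq d$, where the classes are superspace cocycles without a worldvolume interpretation.
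\end{remark}

The following is the argument of \cite[Thm.~2]{GSS}, which applies to any $d$ and $N$.

\begin{proposition}
\label{Tower}
There is a weight-preserving isomorphism $H^{p+2}(\CE(\mathfrak{g}_p)^G)\simeq W^{p+2}$. Thus the $p$-branes are the generators of degree $p+2$ and level 1.
\end{proposition}

\begin{proof}
An extension by invariant cocycles $\mu_i$ adjoins invariant generators $c_i$ with $\dd c_i=\mu_i$ \cite{FSS}. This commutes with taking invariants and preserves quasi-isomorphisms. Suppose that $\CE(\mathfrak{g}_p)^G$ is quasi-isomorphic to the quotient $\Lambda W^{\geq p+2}$ of $\Lambda W$, as holds for $p=0$. By minimality its cohomology in degree $p+2$ is $W^{p+2}$. The new generators and $W^{p+2}$ together generate an acyclic algebra. Dividing by it gives $\Lambda W^{\geq p+3}$, which completes the induction.
\end{proof}

For the same reason, the invariant cohomology of any other iterated invariant extension is that of an algebra $\Lambda W\otimes\Lambda(c_i)$. So the minimal model controls every node of the invariant bouquet.

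\smallskip
We will use the following standard algebra. For connected algebras, $B\vee B'$ denotes $\R\oplus B^{>0}\oplus B'^{>0}$ with $B^{>0}\cdot B'^{>0}=0$.

\begin{proposition}
\label{Koszul}
Let $B$ be a graded-commutative algebra of finite type with $B^0=\R$ and $B^1=0$. Suppose that it has a second grading by level, positive on $B^{>0}$. Let $Z$ be the part of level 1, and let $R$ be the kernel of multiplication on the graded symmetric square of $Z$. Let
$$
 \bb:=\Free(Z^\ast)/(R^\perp)
$$
be the quadratic dual graded Lie algebra, where the dual of a class of degree $p+2$ has degree $p+1$.
\begin{enumerate}
\item All generators of the minimal model of $(B,0)$ have level at least 1. Those of level 1 generate the sub-dg-algebra $\CE(\bb)$.
\item If $B$ is Koszul for the level grading, then the minimal model is $\CE(\bb)$.
\item A polynomial ring on generators of degree 2 and level 1, modulo a regular sequence of quadrics, is Koszul with $\bb=\bb_1\oplus\bb_2=Z^\ast\oplus R^\ast$. An algebra $\R\oplus Z$ with $Z\cdot Z=0$ is Koszul with $\bb$ free. If $B$ and $B'$ are Koszul then so is $B\vee B'$, and its Lie algebra is the free product $\bb\ast\bb'$.
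\item For dominant weights $\lambda_1,\dots,\lambda_r$ of a complex semisimple group, the Cartan algebra $C(\lambda_1,\dots,\lambda_r):=\bigoplus_{a_i\geq 0}V_{a_1\lambda_1+\dots+a_r\lambda_r}$, graded by $\sum a_i$, is Koszul. In particular it is quadratic.
\end{enumerate}
\end{proposition}

\begin{proof}
The enveloping algebra of the homotopy Lie algebra is $\mathrm{Ext}_B(\R,\R)$ \cite{Avramov,FHT}. A generator dual to a class in $\mathrm{Ext}^i$ of internal level $m$ has level $m-i+1$. These groups vanish for $m<i$, and the diagonal $m=i$ is the quadratic dual algebra, by \cite{Lofwall} and \cite[Ch.~1, \S3]{PP}. With the Poincar\'e--Birkhoff--Witt theorem this gives (1). Being Koszul means that only the diagonal is present, which gives (2); see also \cite{Berglund}. For (3) see \cite{Tate} and \cite[Chs.~2, 3]{PP}. For (4) see \cite{IM} and \cite[\S3.5]{BK}.
\end{proof}

\begin{definition}
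The \emph{brane algebra} $\bb(d,N)$ is the Lie algebra of Prop.~\ref{Koszul} for $B=H$. From now on $Z$ and $R$ refer to this case.
\end{definition}

\begin{remark}
\label{Counting}
If $A$ is formal, compatibly with the weights, then the space of $p$-branes is dual to $\bb_{p+1}$. If moreover $H$ is Koszul, then comparing Euler characteristics in each weight $w$ gives
\begin{equation}
\label{Product}
 \chi(t):=\sum_{n,w}(-1)^n\dim H^n_w\;t^w=\prod_{i\geq 1}(1-t^i)^{(-1)^i\dim\bb_i}\,.
\end{equation}
This determines the number of $p$-branes for every $p$. These numbers and the Koszul property are unchanged by complexification, which we use freely.
\end{remark}

\section{Square-zero supercharges and formality}

In this section we show that, with fifteen exceptions, all cohomology is represented by polynomials in $\psi$ alone. Let
$$
 Y:=\{\psi\in S_\CC\;|\;v(\psi)=0\}
$$
be the variety of square-zero supercharges. Its codimension governs the cohomology of $\R^{d;N}$, as discussed in \cite{HS}. For $4\leq d\leq 11$ the vanishing statements below can also be read off from \cite{Brandt}.

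\begin{proposition}
\label{Codim}
We have $\dim Y\leq\max(s-d,\;s/2+d-3)$. Consequently:
\begin{enumerate}
\item if $s\geq 4d-6$, then the $v^a$ form a regular sequence and $H=P/\dd A_1$;
\item if $s=4d-8$, then $A$ has no cohomology in $A_j$ for $j\geq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Where the derivative of $v$ is surjective, $Y$ has dimension $s-d$. It fails to be surjective at $\psi$ precisely if $w_a\Gamma^a\psi=0$ for some $w\neq 0$. Then $w$ is null, and $\psi$ lies in the kernel $S_w$ of Clifford multiplication by $w$, which has dimension $s/2$.

The map $v$ does not vanish identically on $S_w$. Indeed, all complex null lines are conjugate, and for real $w$ the space $S_w$ contains nonzero real spinors. So $\dim(Y\cap S_w)\leq s/2-1$. The null lines form a variety of dimension $d-2$, and the bound follows.

Now $\CE(\R^{d;N})$ is the Koszul complex of the $v^a$. Its homology vanishes for $j>d-\operatorname{codim}Y$ \cite[Thm.~1.6.17]{BH}. The bound gives $\operatorname{codim}Y=d$ in case (1) and $\operatorname{codim}Y\geq d-1$ in case (2). Finally, taking invariants is exact.
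\end{proof}

\begin{remark}
\label{Exceptions}
The spacetimes with $s<4d-6$ are the following.
\begin{itemize}
\item The minimal spacetimes of dimension $D=3,4,6,10$ and their reductions to $d=D-k$, for $0\leq k<\lfloor D/2\rfloor$. These are eleven cases.
\item The spacetime with $d=6$ and $N=(2,0)$.
\item Type IIA, type IIB and $\R^{11;1}$.
\end{itemize}
\end{remark}

\begin{lemma}
\label{Formal}
Suppose that all cohomology in $A_j$ with $j>0$ has level 1. Then there is a weight-preserving quasi-isomorphism of dg-algebras $A\to(H,0)$. Moreover the classes with $j>0$ annihilate $H^{>0}$.
\end{lemma}

\begin{proof}
For $j>0$ choose a complement $C_j$ to the cocycles in $A_{j,1}$. Let $I$ be the sum of $\dd A$, of the $C_j$, and of the $A_{j,\ell}$ with $j>0$ and $\ell\neq 1$.

Consider the product of a homogeneous element with $j>0$ and one of positive degree. If its level is not 1, it lies in $I$. If its level is 1, one factor is a multiple of $\vol$, so the product lies in $A_{d,1}$. This space equals $C_d$, because $\dd$ is injective on top forms. Since also $P\cdot\dd A_1\subset\dd A_1$, the subspace $I$ is an ideal.

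The quotient $A/I$ has zero differential, and the cocycles of $A$ map onto it. By hypothesis the cocycles in $I$ are exactly the coboundaries. So $A\to A/I$ is a quasi-isomorphism.
\end{proof}

\smallskip
In low dimensions $\dd A_1$ can be found by classical invariant theory. After complexification the data are as follows. The last column is the space $A_{1,1}$ of bilinear vectors $u$.
$$
\begin{array}{|c||c|c|c|c|}
\hline
d & G & S & \dim M & A_{1,1}\\
\hline\hline
3 & \SL_2 & \CC^2\otimes M & N & \Sym^2M\\
4 & \SL_2\times\SL_2 & \CC^2_+\otimes M\,\oplus\,\CC^2_-\otimes M^\ast & N & M\otimes M^\ast\\
5 & \mathrm{Sp}_4 & \CC^4\otimes M & 2N & \Lambda^2M\\
6 & \SL_4 & \CC^4\otimes M_+\,\oplus\,(\CC^4)^\ast\otimes M_- & 2N_\pm & \Lambda^2M_+\oplus\Lambda^2M_-\\
\hline
\end{array}
$$
The vector $v$ corresponds, respectively, to a metric on $M$, to the identity, to a symplectic form $\omega$, and to a pair $(\omega_+,\omega_-)$ of symplectic forms. We have $\dd(u_ae^a)=v\cdot u$.

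\begin{lemma}
\label{FFT}
Let $d\leq 5$, or let $d=6$ and $N_-\leq 1$. Then $A_1=P\cdot A_{1,1}$. Hence the ideal $\dd A_1$ is generated by the quartics $v\cdot u$.
\end{lemma}

\begin{proof}
Evaluate an element of $A_1$ on the vector built from auxiliary spinors $\xi,\eta$. This vector is $\xi^2$, $\xi\otimes\eta$, the traceless part of $\xi\wedge\eta$, and $\xi\wedge\eta$ with $\xi,\eta\in(\CC^4)^\ast$, for $d=3,4,5,6$ respectively. The result is a joint invariant of $\psi$ and the auxiliary spinors. By the first fundamental theorems \cite{Weyl} it is a polynomial in pairings and, for $d=6$, in $4\times 4$ determinants.

In each monomial, either both auxiliary spinors are paired with components of $\psi$, or both sit in the same factor. For $d=6$ this uses that $S$ contains at most two covectors, so that a nonzero determinant of covectors must contain both $\xi$ and $\eta$. For $d=5$ the factor $\langle\xi,\eta\rangle$ vanishes on $V$. In every remaining monomial the factors containing auxiliary spinors are together quadratic in $\psi$, and the other factors lie in $P$.
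\end{proof}

\section{Super $p$-branes and their bracket relations}

We now go through all spacetimes, starting with the non-maximal ones in Remark \ref{Exceptions}.

\subsection{Minimal spacetimes and their reductions --- Completing the old brane scan}

Let $D\in\{3,4,6,10\}$ and $\sigma:=\lfloor D/2\rfloor$, and let $S$ be irreducible for $\Spin(D-1,1)$. We recall some spinor geometry \cite{Bryant,FOF,GMR}. The group acts transitively on $S\setminus\{0\}$. The vector $K^M=\overline{\psi}\,\Gamma^M\psi$ is null, and the stabilizer of $\psi$ is $L\ltimes\R^{D-2}$, where the second factor consists of null rotations. There are $\kappa$ bilinear $\sigma$-forms
$$
 \Sigma^\alpha=\overline{\psi}\,\Gamma_{M_1\cdots M_\sigma}\tau^\alpha\psi\;e^{M_1}\cdots e^{M_\sigma}\,,
$$
where the $\tau^\alpha$ are linearly independent endomorphisms of $S$ for which these bilinear forms are symmetric. At each real $\psi\neq 0$ one has $\Sigma^\alpha=K\wedge\Phi^\alpha$, for the following $L$-invariant forms on the transverse space $\R^{D-2}$.
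$$
\begin{array}{|c||c|c|c|}
\hline
D & L & \kappa & \Phi^\alpha\\
\hline\hline
3 & 1 & 0 & \\
4 & 1 & 2 & \text{a basis of 1-forms}\\
6 & \SU(2) & 3 & \text{the hyperk\"ahler 2-forms}\\
10 & \Spin(7) & 1 & \text{the Cayley 4-form}\\
\hline
\end{array}
$$
In particular $\iota_K\Sigma^\alpha=0$, so the $\Sigma^\alpha$ are cocycles.

Now reduce to $d=D-k$ with $0\leq k<\sigma$. Split $e^M=(e^a,f^i)$ and $K^M=(v^a,F^i)$, with $i=1,\dots,k$. Put $h:=v_ae^a$ and expand $\Sigma^\alpha=\sum_I f^I\wedge\Sigma^\alpha_I$ over subsets $I\subset\{1,\dots,k\}$. Then $F^i$, $h$ and $\Sigma^\alpha_I$ lie in $A$. Since $K$ is null and $\Sigma^\alpha$ is closed,
\begin{equation}
\label{Descent}
 \dd h=-F\cdot F\,,\qquad \dd\Sigma^\alpha_I=\sum_{i\notin I}\pm F^i\,\Sigma^\alpha_{I\cup\{i\}}\,,
\end{equation}
with the signs of the Koszul complex of $F^1,\dots,F^k$. Write $\mu^\alpha:=\Sigma^\alpha_{\{1,\dots,k\}}$. This is a cocycle of degree $\sigma-k+2$.

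\begin{definition}
For $k\geq 1$ put $Q_k:=\R[F^1,\dots,F^k]/(F\cdot F)$, and put $Q_0:=\R\oplus\R h$. The corresponding Lie algebra $\mathfrak{q}_k$ has a basis $x_1,\dots,x_k$ in degree 1 and $y$ in degree 2. Its only nonzero brackets are $[x_i,x_j]=\delta_{ij}\,y$.
\end{definition}

\begin{proposition}
\label{Minimal}
For these eleven spacetimes $A$ is formal, and
$$
 H=Q_k\vee\big(\R\oplus\langle\mu^1,\dots,\mu^\kappa\rangle\big)\,,\qquad
 \bb=\mathfrak{q}_k\ast\Free(z_1,\dots,z_\kappa)\,,
$$
where the $\mu^\alpha$ have zero products and $\deg z_\alpha=\sigma-k+1$. For $d=6$ and $N=(2,0)$, $A$ is formal, $H^{>0}$ is spanned by five classes of degree 3 with zero products, and $\bb$ is free on five generators of degree 2. In all cases $H$ is Koszul.
\end{proposition}

\begin{proof}
By Lemma \ref{Formal} and Prop.~\ref{Koszul}(3), it is enough to compute $H$ as a $P$-module.

\smallskip
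\emph{Step 1: the invariant polynomials.} In the eleven cases $P=\R[F^1,\dots,F^k]$. For $k=0$ this follows from transitivity. For $d\leq 6$ it follows from the fundamental theorems \cite{Weyl}. For $d=9,8,7$ pass to the compact real form. The groups $\Spin(9)$, $\Spin(8)$ and $\Spin(7)$ are transitive on $S^{15}$, on $S^7\times S^7$, and on orthonormal 2-frames in $\R^8$. So their invariants are freely generated by $1$, $2$ and $3$ inner products.

\smallskip
In Steps 2--4 assume that $k=0$ or $k\leq\sigma-2$. We show that $A$ is a free $P$-module on the $r:=4+\kappa2^k$ elements
\begin{equation}
\label{Basis}
 1\,,\quad h\,,\quad \Sigma^\alpha_I\,,\quad \dd\,\vol\,,\quad \vol\,.
\end{equation}

\emph{Step 2: an upper bound on the rank.} The value at $\psi$ of an element of $A$ is fixed by the stabilizer of $\psi$. We claim that for generic real $\psi$ the fixed forms span a space of dimension at most $r$.

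For $k=0$, the forms fixed by the null rotations are spanned by $1$, $\vol$ and $h\wedge\Lambda\R^{D-2}$. The $L$-invariants in $\Lambda\R^{D-2}$ have dimension $2+\kappa$. The total is $4+\kappa$.

For $k\geq 1$, the vector $v$ is generically timelike. Take the transverse space to be $v^\perp\oplus F^\perp$, with $v^\perp\subset V$ and $F^\perp\subset\R^k$. The subgroup of $L$ which fixes $F^\perp$ pointwise lies in $G$ and fixes $\psi$. For $(D,k)=(10,1),(10,2),(10,3),(6,1)$ it is $\Spin(7)$, $G_2$, $\SU(3)$, $\SU(2)$, acting on $v^\perp=\R^8,\R^7,\R^6,\R^4$. These have $3,4,6,5$ independent invariant forms. Allowing a factor $h$ doubles these numbers to $6,8,12,10$, which is $r$ in each case.

\smallskip
\emph{Step 3: independence at one point.} Choose a real $\psi_0\neq 0$ with $F(\psi_0)=0$. The transverse space is then $\R^{d-2}\oplus\R^k$. Expand $\Phi^\alpha=\sum_If^I\wedge\Phi^\alpha_I$. Up to signs, the values of \eqref{Basis} at $\psi_0$ are
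$$
 1\,,\quad h\,,\quad h\wedge\Phi^\alpha_I\,,\quad h\wedge\vol_{\R^{d-2}}\,,\quad\vol\,.
$$
By the assumption on $k$, the degree $\sigma-1-|I|$ of $\Phi^\alpha_I$ lies strictly between $0$ and $d-2$. So it suffices to show that the $\Phi^\alpha_I$ are linearly independent. This is clear for $k=0$. For $(D,k)=(6,1)$ they form bases of $\Lambda^1\R^3$ and $\Lambda^2\R^3$.

For $D=10$ we use that $\Spin(7)$ is transitive on orthonormal 3-frames in $\R^8$. We may therefore assume that $f^i=x^i$, in a coframe in which
$$
 \Phi=x^{1234}+y^{1234}+(x^{14}+x^{23})\,\nu_1+(x^{24}+x^{31})\,\nu_2+(x^{34}+x^{12})\,\nu_3\,,
$$
with $\nu_i$ a basis of self-dual 2-forms in the $y$'s. For $k=3$ the coefficients $\Phi_I$ are $x^4$, $\nu_i$, $x^4\nu_i$ and $y^{1234}$, up to signs. These are independent. For $k<3$, setting $x^{k+1}=\dots=x^3=0$ turns the $\Phi_I$ into distinct members of the same list.

\smallskip
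\emph{Step 4: freeness.} Let $U\subset S_\CC$ be the open set on which the elements \eqref{Basis} are independent. It contains $\psi_0$. By Step 2, any $\beta\in A$ lies in their span at generic real points, and hence everywhere on $U$. So $\beta$ is a unique combination of them with coefficients regular on $U$.

The complement of $U$ is a $G$-stable cone. A component of codimension one would be the zero set of a homogeneous polynomial of positive degree. This polynomial would be invariant, since $G$ is connected and semisimple. By Step 1 it would vanish at $\psi_0$, which is a contradiction. So the complement has codimension at least two, and the coefficients extend to polynomials. They are invariant by uniqueness.

It now follows from \eqref{Descent} that the complex $A$ is the direct sum of three kinds of pieces. The piece $Ph\to P$ has cohomology $Q_k$. The piece $P\,\vol\to P\,\dd\,\vol$ is acyclic. The remaining pieces are $\kappa$ Koszul complexes of $F^1,\dots,F^k$, with cohomology $\R\mu^\alpha$.

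\smallskip
\emph{Step 5: the case $k=\sigma-1\geq 1$.} Here $(d,N)$ is $(3,2)$, $(4,2)$ or $(6,(1,1))$, and $s=4d-8$. By Prop.~\ref{Codim}(2) only $A_0$ and $A_1$ contribute. The space $A_{1,1}$ has dimension $3,4,2$, which is $1+\kappa$. The $\mu^\alpha$ lie in it, and they are independent because products of $\Gamma$-matrices are invertible. Together with the non-closed element $h$ they form a basis.

By Lemma \ref{FFT} we get $P/\dd A_1=Q_k$, and every cocycle in $A_1$ is a $P$-linear combination of the $\mu^\alpha$. By \eqref{Descent}, each $F^i\mu^\alpha$ is exact. No nonzero constant combination of the $\mu^\alpha$ is exact, since $A_{2,0}=0$.

\smallskip
\emph{Step 6: the case $d=6$, $N=(2,0)$.} Again $s=4d-8$. The ring $P$ is generated by the determinant of $\psi\in\CC^4\otimes M_+$. The quartic $v\cdot v$ is a nonzero multiple of it, since $\omega_+\wedge\omega_+\neq 0$. So $P/\dd A_1=\R$. The 6-dimensional space $A_{1,1}$ is spanned by $h=v_ae^a$ and five cocycles $\mu$. For these, $(v\cdot v)\mu=\dd(h\mu)$. We conclude as in Step 5.
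\end{proof}

\begin{remark}
Most of these cohomology groups can be extracted from \cite{MSX,Brandt}. The proposition adds the minimal model, and with it all higher levels of the bouquet. For the eleven spacetimes the series \eqref{Product} is
$$
 \chi(t)=\frac{1-t^2}{(1-t)^k}+(-1)^{\sigma-k}\,\kappa\,t^{\sigma-k+1}\,.
$$
For $d=4$ and $N=1$ this is $1-t^2+2t^3$. It agrees with the series found in \cite{CGNR}, after replacing $t$ by $t^2$.
\end{remark}

\begin{example}[The heterotic branch]
For $d=10$ and $N=(1,0)$, the algebra $A$ is a model of $S^3\vee S^7$. The brane algebra is free on the string and the 5-brane. Let $c$ be the generator with $\dd c=h$ that defines $\mathfrak{string}_{\mathrm{het}}$. Since $h\wedge\Sigma=0$, the invariant cohomology of $\mathfrak{string}_{\mathrm{het}}$ is $\R\oplus\R[c]\,\Sigma$. So this node, which is a leaf in the diagram of \cite{FSS}, carries a nontrivial cocycle in every odd degree from 7 on.
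\end{example}

\subsection{Extended supersymmetry in dimensions three, four and five}

From here on $s\geq 4d-6$. Thus $A$ is formal with $H=P/\dd A_1$, and $Z$ is the space of scalar bilinears. We work over $\CC$.

\begin{proposition}
\label{ThreeFour}
Let $N\geq 3$, and let $F$ and $\bar F$ be antisymmetric $N\times N$ matrices of variables. Then
$$
 H=\CC[F]/(F\wedge F,\;F^2)\quad(d=3)\,,\qquad
 H=\CC[F,\bar F]/(F\wedge F,\;\bar F\wedge\bar F,\;F\bar F)\quad(d=4)\,,
$$
where $F^2$ and $F\bar F$ are matrix products. Both algebras are Koszul.
\end{proposition}

\begin{proof}
Let $d=3$. By \cite{Weyl}, $P$ is generated by $F^{ij}=\langle\psi^i,\psi^j\rangle$, subject to the Pl\"ucker relations $F\wedge F=0$. For $u^{ij}=\psi^i\psi^j\in\Sym^2\CC^2$, the quartic $v\cdot u^{ij}$ is a nonzero multiple of $\sum_mF^{mi}F^{mj}$. Lemma \ref{FFT} gives the presentation.

The quotient $\Sym^2(\Lambda^2M)/\Lambda^4M$ is the space of algebraic curvature tensors, and the entries of $F^2$ span its Ricci part. So the part of $H$ of level 2 is the space of Weyl tensors. For $N=3$ this vanishes, and $H=\CC\oplus Z$. For $N=4$ it is the sum of the traceless symmetric squares of $\Lambda^2_\pm M$, and $H=Q_3\vee Q_3$. For $N\geq 5$ it is the Cartan square of the adjoint representation $V_\theta$ of $\mathfrak{so}_N$. Then $H$ and $C(\theta)$ are quadratic algebras with the same relations, so they coincide. In each case Prop.~\ref{Koszul} shows that $H$ is Koszul.

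For $d=4$ the same argument, applied to both factors of $G$, gives the presentation. The entries of $F\bar F$ span the summand $M\otimes M^\ast$ of $\Lambda^2M\otimes\Lambda^2M^\ast$. For $N=3$ this summand is everything, and $H=\CC[F]\vee\CC[\bar F]$. For $N\geq 4$ its complement is the Cartan product. So $H=C(\varpi_2,\varpi_{N-2})$, where the $\varpi_i$ are the fundamental weights of $\SL_N$.
\end{proof}

For $d=5$, regard $\psi$ as a linear map $\CC^4\to M$ between symplectic spaces, with adjoint $\psi^\dagger$. Put $F:=\psi\psi^\dagger$ and $T:=\tr F$. Then $F$ is a self-adjoint endomorphism of $M$, or equivalently an element of $\Lambda^2M$.

\begin{proposition}
\label{Five}
Let $d=5$ and $N\geq 2$. Then $Z$ is spanned by the entries of $F$, and $R$ by the entries of $F^2-\frac14TF$. For $N=2$ we have $H=Q_5\vee\CC[T]$. For $N=3$, $H$ is the Pl\"ucker algebra of $\Gr(2,6)$. In these two cases $H$ is Koszul.
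\end{proposition}

\begin{proof}
By \cite{Weyl}, $P$ is $\CC[F]$ modulo the $6\times 6$ Pfaffians, which are cubic. Identify $V$ with the traceless self-adjoint endomorphisms of $\CC^4$. Then $v=\psi^\dagger\psi-\frac14T$. The general bilinear vector $u$ is the traceless part of $\psi^\dagger E\psi$, with $E$ self-adjoint on $M$. Thus
$$
 v\cdot u=\tr\big(E\,(F^2-\tfrac14TF)\big)\,.
$$
By Lemma \ref{FFT}, $H$ is $\CC[F]$ modulo these quadrics and the Pfaffians. This gives $R$.

Put $X:=F-\frac14T$, so that the quadrics are the entries of $FX$. For $N=2$ there are no Pfaffians, $X$ is traceless, and $X^2=\frac14\tr(X^2)$ is scalar. Since $FX=X^2+\frac14TX$, the relations are $\tr(X^2)=0$ and $TX=0$.

For $N=3$ we have $\tr X=-\frac12T$. So $F\mapsto X$ is invertible, and $FX=X^2-\frac12(\tr X)X$. This expression vanishes when $X$ has rank at most two, that is, on the cone over $\Gr(2,6)$. Neither its trace nor its traceless part vanishes identically. Since $\Lambda^2M=\mathbf{1}\oplus\mathbf{14}$ under $\mathrm{Sp}_6$, its entries span a space of dimension 15. Hence they span all 15 Pl\"ucker quadrics, and these generate the prime ideal of the cone. On the cone $FX=0$ forces $F$ to be singular, so the Pfaffian of $F$ already lies in this ideal.
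\end{proof}

\begin{proposition}
\label{Infinite}
For $d=3,4,5$ and $N\geq 3$ there are $p$-branes for every $p\geq 0$.
\end{proposition}

\begin{proof}
Regard the elements of $\bb_1=Z^\ast$ as values of the matrix variables. Define odd operators on $M\oplus M$ by
$$
 \rho(F)=\begin{pmatrix}0&F\\F&0\end{pmatrix},\qquad
 \rho(F,\bar F)=\begin{pmatrix}0&F\\ \bar F&0\end{pmatrix},\qquad
 \rho(F)=\begin{pmatrix}0&F\\F-\frac14T&0\end{pmatrix}
$$
for $d=3,4,5$ respectively. The entries of $\rho^2$, as quadratic functions on $Z^\ast$, lie in $R$. So $\rho$ respects the relations $R^\perp$, and it extends to a homomorphism of Lie superalgebras $\bb\to\mathfrak{gl}(M|M)$.

Restrict to $\bar F=F$ if $d=4$, and to traceless $F$ if $d=5$. Since $N\geq 3$, we can choose such a matrix $x$ for which $x^2$ is a projector other than $0$ and $1$. Take it to have nonzero eigenvalues $1,-1$ if $d=3,4$, and $1,1,-1,-1$ if $d=5$. Choose a nonzero matrix $y$ of the same kind which is off-diagonal with respect to this projector. Then $\rho$ sends $\mathrm{ad}([x,x])^n\,y\in\bb_{2n+1}$ to the operator whose off-diagonal blocks are $\mathrm{ad}(2x^2)^n\,y\neq 0$. So $\bb$ is nonzero in all odd degrees. As it is generated in degree 1, it is nonzero in all positive degrees.
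\end{proof}

\subsection{Extended supersymmetry in dimension six}

Write a spinor as $(\psi_+,\psi_-)$, consisting of $2N_+$ vectors and $2N_-$ covectors of $\SL_4$. The ring $P$ is generated by the pairings $F\in M_+\otimes M_-$ and the determinants $B_\pm\in\Lambda^4M_\pm$. There are no relations among these in polynomial degree four \cite{Weyl}. So the quartic invariants are
$$
 A_{0,2}=\Lambda^4M_+\;\oplus\;\Sym^2(M_+\otimes M_-)\;\oplus\;\Lambda^4M_-\,.
$$
The middle summand contains the space $\Lambda^2M_+\otimes\Lambda^2M_-$ of $2\times 2$ minors of $F$. The metric on $V=\Lambda^2\CC^4$ is the wedge product. Hence, with suitable normalizations, for $u=(u_+,u_-)$ we have
\begin{equation}
\label{Six}
 v\cdot u=\big(\,\omega_+\wedge u_+\,,\;\;u_+\otimes\omega_-+\omega_+\otimes u_-\,,\;\;\omega_-\wedge u_-\,\big)\,.
\end{equation}
For a symplectic space $M$ of dimension $2n$, the Lefschetz decomposition gives
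\begin{equation}
\label{Lefschetz}
 \dim\ker\big(\omega\wedge-:\Lambda^2M\to\Lambda^4M\big)=
 \begin{cases}1&n=1\,,\\5&n=2\,,\\0&\text{otherwise}\,.\end{cases}
\end{equation}

\begin{proposition}
\label{SixProp}
Let $d=6$ and $N_++N_-\geq 3$. Then $Z=M_+\otimes M_-$ and
\begin{equation}
\label{SixRelations}
 R=\{\,u_+\otimes\omega_-+\omega_+\otimes u_-\;|\;\omega_+\wedge u_+=0\,,\ \omega_-\wedge u_-=0\,\}\,.
\end{equation}
\begin{enumerate}
\item If $N_+\geq 3$, there are $4N_+N_-$ particles and no $p$-branes with $p\geq 2$. The number of strings is $1$ if $N_-=1$, is $5$ if $N_-=2$, and is $0$ otherwise.
\item For $N=(2,1)$, $H$ is the Segre algebra of $\PP^3\times\PP^1$, and $\bb$ is infinite-dimensional. For $N=(3,0)$ we have $H=\CC$. For $N=(3,1)$ we have $H=Q_{12}$. These three algebras are Koszul.
\item For $N=(4,0)$ the minimal model has 42 generators of degree 4 and level 2.
\end{enumerate}
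\end{proposition}

\begin{proof}
A quadric in $F$ is exact precisely if it equals some $v\cdot u$. So \eqref{SixRelations} follows from \eqref{Six}.

(1) By \eqref{Lefschetz} we must have $u_+=0$, and $\dim R$ is the stated number of strings. For $N_-=2$ the five quadrics are the components of $v$ for the five-dimensional spacetime with spinors $M_-\otimes M_+$. They form a regular sequence by Prop.~\ref{Codim}, since $8N_+\geq 14$. So in every case $R$ is spanned by a regular sequence. Then $\bb=Z^\ast\oplus R^\ast$ by Prop.~\ref{Koszul}(3).

(2) By Lemma \ref{FFT}, the quartics \eqref{Six} generate $\dd A_1$. For $N=(2,1)$, $P$ is the polynomial ring in the $4\times 2$ matrix $F$ and one determinant $B_+$. The seven quartics span $B_+$ and the six minors of $F$. So $H$ is the Segre algebra, which is a Cartan algebra. Its series $\chi(t)=(1+3t)/(1-t)^5$ vanishes at $t=-1/3$. Hence the product \eqref{Product} cannot be finite.

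For $N_+=3$ the map in \eqref{Lefschetz} is bijective. So the relations with $u_-=0$ express every $B_+$ through $F$. For $N=(3,0)$ there is no $F$, and $H=\CC$.

For $N=(3,1)$, write $F=(F^1,F^2)$ with $F^i\in M_+$. We have shown that $H$ is a quotient of the domain $\CC[F]/(\omega_+(F^1,F^2))\simeq Q_{12}$. It remains to see that a generic point of this quadric is attained on $Y$. Regard $\psi_+$ as a map $(\CC^4)^\ast\to M_+$. Then $F^i=\psi_+(\psi_-^i)$ and
$$
 v=\psi_+^\ast\,\omega_++\gamma\,\det(\psi_-^1,\psi_-^2,-,-)
$$
for a constant $\gamma\neq 0$. Given independent and $\omega_+$-orthogonal $F^1,F^2$, let $\psi_+$ be an isomorphism onto $\langle F^1,F^2\rangle^\perp$, and put $\psi_-^i:=\psi_+^{-1}F^i$. Both summands of $v$ are nonzero 2-forms with kernel $\langle\psi_-^1,\psi_-^2\rangle$, so they are proportional. A rescaling $\psi_\pm\mapsto\lambda^{\pm1}\psi_\pm$ preserves $F$ and achieves $v=0$.

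(3) Here $H^2=0$, and $H^4=\Lambda^4M_+/(\omega_+\wedge\Lambda^2M_+)$ has dimension $70-28$.
\end{proof}

\subsection{Higher dimensions and the bound of 32 supercharges}

All remaining non-maximal spacetimes are settled by one restriction to six dimensions.

\begin{proposition}
\label{High}
Let $d\geq 7$ and $s>32$. Then $R=0$. Hence $\bb=Z^\ast$ is abelian and concentrated in degree 1, and there are no $p$-branes with $p\geq 1$.
\end{proposition}

\begin{proof}
By Remark \ref{Exceptions} we have $H=P/\dd A_1$. Restrict $S$ to the subgroup $\Spin(5,1)$ which acts on the directions $0,\dots,5$. The rotation by $\pi$ in the $(5,6)$-plane normalizes this subgroup and exchanges its two chiralities. So $S$ has type $(n,n)$, with $n=s/16\geq 3$. The components $v^0,\dots,v^5$ define a positive six-dimensional pairing on $S$. They are therefore given by nondegenerate forms $\omega_\pm$.

Let $q\in R$. Then $q$, as a quadric in the scalar bilinears, equals $v\cdot u$ for some $G$-equivariant bilinear vector $u$. The components $u^0,\dots,u^5$ are given by a pair $(u_+,u_-)$. Restrict the identity $q=v\cdot u$ to the subspace $\psi_-=0$. This subspace has no nonzero quadratic $\SL_4$-invariants. So the scalar bilinears vanish on it, and so do the components $u^a$ with $a\geq 6$. By \eqref{Six}, what remains is $\omega_+\wedge u_+=0$. By \eqref{Lefschetz} this gives $u_+=0$. In the same way $u_-=0$.

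Thus $u^0,\dots,u^5$ vanish identically. Since $V$ is irreducible, $u=0$. So $q$ vanishes as a polynomial on $S$. But $Z\subset M_+\otimes M_-$, and $\Sym^2(M_+\otimes M_-)$ injects into the quartic polynomials. Hence $q=0$.
\end{proof}

\subsection{The complete brane bouquet of all super-Minkowski spacetimes}

We now collect the results. For the maximal spacetimes we use \cite[Thm.~1]{GSS} and the discussion following it, in this form. For type IIB and for each reduction of $\R^{11;1}$, the algebra $H$ is Koszul, and the minimal model of $A$ is $\CE(\bb)$. For $d=11$, the Lie algebra $\bb$ is spanned by the M2-brane and the M5-brane. For $6\leq d\leq 10$ it is the positive part of the Borcherds superalgebra of maximal supergravity, which is infinite-dimensional \cite{HP}.

\begin{definition}
\label{Scan}
The \emph{general brane scan} is the following table. Where generators and relations are listed, they are $Z$ and $R$ over $\CC$, and the entry stands for the quadratic dual Lie algebra.

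\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|}
\hline
spacetime & brane algebra\\
\hline\hline
$d=D-k$, $s=2D-4$, as in Remark \ref{Exceptions} & $\mathfrak{q}_k\ast\Free(z_1,\dots,z_\kappa)$, \ $\deg z_\alpha=\sigma-k+1$\\
\hline
$d=6$, $N=(2,0)$ & free on five strings\\
\hline
$d=3$, $N\geq 3$ & $F\in\Lambda^2\CC^N$; \ $F\wedge F$, $F^2$\\
\hline
$d=4$, $N\geq 3$ & $F,\bar F\in\Lambda^2\CC^N$; \ $F\wedge F$, $\bar F\wedge\bar F$, $F\bar F$\\
\hline
$d=5$, $N\geq 2$ & $F\in\Lambda^2\CC^{2N}$; \ $F^2-\frac14(\tr F)F$\\
\hline
$d=6$, $N_++N_-\geq 3$ & $F\in\CC^{2N_+}\otimes\CC^{2N_-}$; \ the minors \eqref{SixRelations}\\
\hline
$d\geq 7$, $s=32$ & as in \cite{GSS}\\
\hline
$d\geq 7$, $s>32$ & abelian, dual to the scalar bilinears\\
\hline
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}[The brane bouquet for all $d$ and $N$]
\label{Main}
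Let $d\geq 3$ and let $N$ be arbitrary.
\begin{enumerate}
\item The algebra $\CE(\R^{d;N})^G$ is formal.
\item The space of $p$-branes is dual to $\bb(d,N)_{p+1}$, and $\bb(d,N)$ is given by Def.~\ref{Scan}.
\item If $d\leq 4$, or if $s\leq 32$ and $(d,N)\neq(6,(4,0))$, there is a quasi-isomorphism
$$
 \CE(\bb(d,N))\longrightarrow\CE(\R^{d;N})^G\,.
$$
So in these cases the Green--Schwarz branes account for the whole minimal model. For $(6,(4,0))$ they do not.
\item Exactly one of the following holds.
\begin{itemize}
\item[(a)] There are $p$-branes for infinitely many $p$. This happens for $d=3$ with $N\geq 2$, for $d=4,5$ with any $N$, for $d=6$ with $N_+\leq 2$, and for $7\leq d\leq 10$ with $s\leq 32$.
\item[(b)] There are just one 2-brane and one 5-brane. This happens for $d=11$ with $N=1$.
\item[(c)] There are strings, but no $p$-branes with $p\geq 2$. This happens for $d=3$ with $N=1$, and for $d=6$ with $N_+\geq 3$ and $N_-\in\{1,2\}$.
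\item[(d)] There are no $p$-branes with $p\geq 1$. This happens in all other cases.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
We assemble the preceding statements.
\begin{itemize}
\item For $s\geq 4d-6$, formality follows from Prop.~\ref{Codim} and Lemma \ref{Formal}. The other cases are listed in Remark \ref{Exceptions}. Twelve of them are covered by Prop.~\ref{Minimal}. In the three maximal cases, $A$ and $H$ have the same minimal model $\CE(\bb)$, by \cite{GSS} and Prop.~\ref{Koszul}(2). This proves (1).
\item The first assertion of (2) follows from (1), Prop.~\ref{Tower} and Prop.~\ref{Koszul}(1). The rows of the table exhaust all $(d,N)$. Apart from the quoted row, they are Props.~\ref{Minimal}, \ref{ThreeFour}, \ref{Five}, \ref{SixProp} and \ref{High}.
\item For (3) it suffices that $H$ is Koszul. This holds by Props.~\ref{Minimal}, \ref{ThreeFour}, \ref{Five} and \ref{SixProp}(2), and by \cite{GSS} for type IIB and the reductions of $\R^{11;1}$ with $d\geq 5$. The exception is Prop.~\ref{SixProp}(3).
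\item In the first row of the table with $\kappa\geq 1$, the elements $y$ and $z_1$ generate a free Lie algebra of rank two. So $\bb$ is infinite-dimensional there, as it is in the second row. The same holds for $d=5$ and $N=2$, where $U\bb$ contains the free product of $\CC[y]$ with an exterior algebra on one generator and so grows exponentially. The other cases of (a) are Prop.~\ref{Infinite}, Prop.~\ref{SixProp}(2) and the maximal spacetimes with $6\leq d\leq 10$. Case (b) is quoted. For $d=3$ and $N=1$ we have $\bb=\mathfrak{q}_0$, a single string. The remaining spacetimes have $d=6$ and $N_+\geq 3$, or $d\geq 7$ and $s>32$. They are covered by Props.~\ref{SixProp}(1) and \ref{High}.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}[M-theory from finiteness]
Among all super-Minkowski spacetimes of dimension $d\geq 3$, the spacetime $\R^{11;1}$ is the only one which has finitely many branes, one of which has $p\geq 2$.
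\end{corollary}

\begin{corollary}[The bound on supersymmetry]
For $d\geq 7$, a $p$-brane with $p\geq 1$ occurs at some stage of the tower if and only if $s\leq 32$. In particular none occurs for $d\geq 12$.
\end{corollary}

\begin{remark}
At $s=32$ our formulas overlap with \cite{GSS}, which provides a check. For $d=3,4,5$ and for $d=6$ with $N=(2,2)$, the number $\dim R$ of strings is
$$
 \tbinom{16}{4}+\tbinom{17}{2}=1956\,,\qquad 2\tbinom{8}{4}+8^2=204\,,\qquad\tbinom{8}{2}=28\,,\qquad 5+5=10\,.
$$
These are the numbers in Table II of that article.
\end{remark}

\section{Hidden symmetries of non-maximal brane bouquets}

The compact R-symmetry algebra and the rescaling of superspace act on $H$. In \cite{GSS} it is shown that for the maximal spacetimes with $d\geq 6$ the full symmetry is U-duality, together with the rescaling. We close by showing that such an enhancement also occurs with less supersymmetry.

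\smallskip
Let $\mathfrak{aut}(d,N)$ be the real Lie algebra of derivations of $H$ that preserve degree and weight. When $H$ is quadratic, these are the degree-preserving endomorphisms of $Z$ that preserve $R$. Dually they are the derivations of $\bb(d,N)$ of degree zero.

\begin{proposition}
In the following cases $H\otimes\CC$ is the homogeneous coordinate ring of the variety $X$, and $\mathfrak{aut}(d,N)=\mathfrak{s}\oplus\R$.
$$
\begin{array}{|c|c|c||c|c|c|}
\hline
d & N & s & X & \mathfrak{s} & \text{$p$-branes, } p=0,1,2,3\\
\hline\hline
4 & 4 & 16 & \PP^1\times\Gr(2,4) & \mathfrak{sl}_2(\R)\oplus\mathfrak{su}(4) & 12,\ 18,\ 52,\ 213\\
4 & 5 & 20 & \Gr(3,6) & \mathfrak{su}(5,1) & 20,\ 35,\ 140,\ 784\\
5 & 3 & 24 & \Gr(2,6) & \mathfrak{su}^\ast(6) & 15,\ 15,\ 35,\ 126\\
6 & (2,1) & 24 & \PP^3\times\PP^1 & \mathfrak{su}^\ast(4)\oplus\mathfrak{su}(2) & 8,\ 6,\ 8,\ 18\\
\hline
\end{array}
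$$
\end{proposition}

\begin{proof}
The last two varieties were found in Props.~\ref{Five} and \ref{SixProp}. For $d=4$ and $N=4$ we have
$$
 H\otimes\CC=C(\varpi_2,\varpi_2)=\bigoplus_n\Sym^n\CC^2\otimes V_{n\varpi_2}\,,
$$
which is the coordinate ring of $\PP^1\times\Gr(2,4)$.

For $d=4$ and $N=5$, identify $\Lambda^3(M\oplus\CC)$ with $\Lambda^2M^\ast\oplus\Lambda^2M$ as $\SL_5$-modules. The Pl\"ucker algebra of $\Gr(3,6)$ is then a bigraded domain. So its quadratic part contains the three Cartan products, of dimensions $50$, $75$ and $50$. As this part has dimension $175$, it contains nothing else. Hence the Pl\"ucker algebra has the same quadratic relations as $C(\varpi_2,\varpi_3)$, and the two coincide.

The automorphism Lie algebras of the four varieties are $\mathfrak{sl}_2\oplus\mathfrak{sl}_4$, $\mathfrak{sl}_6$, $\mathfrak{sl}_6$ and $\mathfrak{sl}_4\oplus\mathfrak{sl}_2$. So $\mathfrak{aut}=\mathfrak{s}\oplus\R$, where $\mathfrak{s}$ is a real form of the respective algebra. It contains the semisimple part of the R-symmetry algebra, and $Z$ is a real representation of it. These two conditions determine $\mathfrak{s}$.
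\begin{itemize}
\item In the first row, $\mathfrak{s}$ contains $\mathfrak{su}(4)$, whose $\mathbf{6}$ is real. Since $\mathbf{2}\otimes\mathbf{6}$ is real, so is $\mathbf{2}$.
\item In the second row, $\mathfrak{s}$ contains $\mathfrak{su}(5)$, so it is $\mathfrak{su}(6)$ or $\mathfrak{su}(5,1)$. The $\mathbf{20}$ of $\mathfrak{su}(6)$ is quaternionic.
\item In the third row, the $\mathbf{15}$ is real, so $\mathfrak{s}$ is $\mathfrak{sl}_6(\R)$ or $\mathfrak{su}^\ast(6)$. Only the latter contains the compact algebra $\mathfrak{usp}(6)$.
\item In the last row, $\mathfrak{su}(2)$ acts on $M_-$, which is therefore quaternionic. Since $M_+\otimes M_-$ is real, $M_+$ is quaternionic too.
\end{itemize}
The numbers of branes follow from \eqref{Product} and the Hilbert series
$$
 \frac{1+6t+3t^2}{(1-t)^6}\,,\quad
 \frac{1+10t+20t^2+10t^3+t^4}{(1-t)^{10}}\,,\quad
 \frac{1+6t+6t^2+t^3}{(1-t)^9}\,,\quad
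 \frac{1+3t}{(1-t)^5}
$$
of the four varieties.
\end{proof}

\begin{remark}
These are the known duality algebras of the corresponding pure supergravities; see \cite{HJP}. Here they are obtained, with their real forms, from the super-translation bracket alone. In each row the number of branes of codimension two equals $\dim\mathfrak{s}$, as expected of potentials dual to the conserved currents.
\end{remark}

\end{document}
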